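\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ttr}{T_{\mathrm{tr}}}
\newcommand{\Trot}{T_{\mathrm{rot}}}

\title{Self-similar cooling and Haff's law for inelastic rough hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatially homogeneous Boltzmann equation for a granular gas of rough spheres in three dimensions. Each particle carries a velocity and a spin. Collisions couple the two variables, but the collision rate depends only on the velocities. The kinetic theory of these gases rests on the assumption that the equation has a self-similar solution, the homogeneous cooling state. We prove that such a solution exists, with an integrable profile of finite energy, for all restitution coefficients for which the spheres are rough and energy is dissipated. In the same range we prove Haff's law: for a large class of initial data, without smallness or symmetry, the translational and the rotational temperature are both of order $t^{-2}$. We also show that any amount of roughness destroys the exponential tails known for smooth spheres. The profiles have only finitely many moments, in the spin and in the velocity, and we locate the critical order in an interval of length one.
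\end{abstract}

\tableofcontents

\section{Introduction}

In the mathematical theory of granular gases a grain is usually a smooth sphere, described by its velocity alone. Real grains have friction, and collisions make them rotate. The standard model for this effect is the gas of inelastic rough hard spheres, see \cite{GS,HZ,KSG}. A particle of unit mass has a state $z=(v,w)\in\R^{3}\times\R^{3}$. Here $v$ is its velocity and the spin $w$ is its angular velocity multiplied by its radius. The distribution $f$ of the states solves
\begin{align}\label{boltz}
\partial_{t}f=Q(f):=Q^{+}(f)-\nu_{f}f,
\end{align}
where
\begin{align*}
\int\varphi\,\der Q^{+}(f)&:=\iint\!\!\int_{\Sp}\big((v-v_{*})\cdot n\big)_{+}\varphi(z')\,\der n\,f(\der z)f(\der z_{*}),\\
\nu_{f}(v)&:=\pi\int|v-v_{*}|\,f(\der z_{*}).
\end{align*}
The unit vector $n$ points from the centre of the particle $z$ to that of the particle $z_{*}$, and $z'$ is the state of the first particle after the collision.

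Collisions dissipate energy, so the gas cools. The scaling of (\ref{boltz}) suggests solutions of the form
\begin{align}\label{ansatz}
f(t,v,w)=(1+t)^{6}F\big((1+t)v,(1+t)w\big).
\end{align}
Such a solution is called a \emph{homogeneous cooling state}. Its temperatures
\begin{align*}
\Ttr(t):=\frac13\int|v|^{2}f(t,\der z),\qquad \Trot(t):=\frac{\kappa}{3}\int|w|^{2}f(t,\der z),
\end{align*}
where $\kappa$ is the reduced moment of inertia, decay like $t^{-2}$. The statement that general solutions cool at this rate is \emph{Haff's law} \cite{Haff}. We prove both the existence of the cooling state and Haff's law.

\subsubsection*{Assumptions on the collision rule}

Let $u:=v-v_{*}$ and $S:=w+w_{*}$, and write $x_{\perp}:=x-(x\cdot n)n$. The relative velocity of the two surfaces at the point of contact is $u-n\times S$. A collision multiplies its normal part by $-\alpha$ and its tangential part by $-\beta$. The balance of linear and angular momentum then gives
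\begin{align}\label{rule}
v'=v-J,\qquad v_{*}'=v_{*}+J,\qquad w'=w-\frac{n\times J}{\kappa},\qquad w_{*}'=w_{*}-\frac{n\times J}{\kappa},
\end{align}
with the impulse
\begin{align}\label{impulse}
J=a(u\cdot n)n+b(u_{\perp}-n\times S),\qquad a:=\frac{1+\alpha}{2},\qquad b:=\frac{\kappa(1+\beta)}{2(1+\kappa)}.
\end{align}
Throughout the paper we assume
\begin{align}\label{param}
0<\kappa\leq\tfrac23,\qquad 0\leq\alpha\leq1,\qquad -1<\beta\leq1,\qquad(\alpha,\beta)\neq(1,1).
\end{align}
The bound on $\kappa$ holds for every radial mass distribution, and $\kappa=\frac25$ for a uniform ball. Notice that $0<b<\frac12\leq a$.

The two excluded cases are of a different nature. If $\beta=-1$, the spheres are smooth and $\Trot$ is constant. If $\alpha=\beta=1$, the total energy is conserved.

\subsubsection*{Physical meaning of the results}

For smooth spheres, a gas with much energy collides often and therefore cools quickly. This fails for rough spheres. Energy stored in the spins produces no collisions, and every distribution supported in $\{v=0\}$ is stationary, whatever its energy. One could therefore imagine that the translational motion dies out first, or that the energy ends up in a few slow particles which spin fast and rarely collide. In both cases $t^{2}\Trot(t)$ could diverge. Our results exclude this in the whole range (\ref{param}).

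Slow particles do shape the tails of $F$. A particle which is almost at rest keeps its spin while the gas cools around it, so its rescaled spin grows. When it finally collides, friction turns part of this spin into velocity. We prove that, as a result, high moments of $F$ are infinite in both variables.

\subsubsection*{Cooling of granular gases in the literature}

For smooth spheres, the Cauchy problem was treated by Mischler, Mouhot and Rodriguez Ricard \cite{MMR}. Mischler and Mouhot \cite{MM} proved the existence of the cooling state and Haff's law, and other proofs of the latter are in \cite{AL}. The profiles have exponential tails \cite{BGP,MM}. These are the closest rigorous results. They use that the dissipation is bounded below by a superlinear power of the energy, which is false for (\ref{boltz}).

For rough spheres, the cooling state appears in the work of Goldshtein and Shapiro \cite{GS}. It has been studied by Gaussian closures, polynomial expansions and simulations \cite{HZ,LHMZ,BPKZ,VSK}, and it is the reference state in the computation of transport coefficients \cite{KSG}. An algebraic tail of the spin distribution was predicted, by formal arguments and simulations, in \cite{MS}. As far as we know, neither the existence of this state nor Haff's law had been proved for any parameters in (\ref{param}).

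Our method is adapted from the work of Cristian and Vel\'azquez \cite{CV} on the coagulation of clusters with a volume and a surface area. There too, the interaction rate is essentially determined by one variable, and the other one may escape to infinity in self-similar coordinates, a phenomenon they call ramification. They first close the estimates which involve only the first variable. They then control the second one through a coupled system of mixed moments, one of which carries a negative power of the first variable. This gives a convex, weakly compact invariant region, and the profile is a fixed point in it. The last step goes back to \cite{EMR,GPV}.

We follow this plan with velocity and spin in place of volume and area. The coupled system in \cite{CV} closes when the relaxation of the second variable has a large prefactor. No large parameter is available here. We replace it by a geometric estimate (Lemma \ref{smallball}), which shows that a particle with a large spin is unlikely to leave a collision with a small velocity.

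\subsection{Notation and organization of the paper}

We denote by $\PP$ the set of probability measures on $\R^{6}$ with finite second moment and $\int v\,f(\der z)=0$, with the topology of narrow convergence. We also use the following conventions.
\begin{itemize}
\item $f(\varphi):=\int\varphi\,\der f$, and $\lambda_{\#}f$ is the image of $f$ under $z\mapsto\lambda z$.
\item A measure is \emph{isotropic} if it is invariant under $(v,w)\mapsto(Rv,(\det R)Rw)$ for all $R\in O(3)$. The rule (\ref{rule}) commutes with this action if $n$ is replaced by $Rn$.
\item $\ell:=|u|+|S|$. Notice that $\ell\geq\big||z|-|z_{*}|\big|$.
\item $\Delta\varphi:=\varphi(z')+\varphi(z_{*}')-\varphi(z)-\varphi(z_{*})$, and $\langle\cdot\rangle$ is the average with respect to the probability measure $\pi^{-1}(n\cdot u/|u|)_{+}\der n$. The exchange $(z,z_{*},n)\mapsto(z_{*},z,-n)$ swaps $z'$ and $z_{*}'$, so that
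\begin{align}\label{symform}
Q(f)(\varphi)=\frac{\pi}{2}\iint|u|\,\langle\Delta\varphi\rangle\,f(\der z)f(\der z_{*}).
\end{align}
\item We use the functionals
\begin{align*}
M_{k}(f)&:=\int|z|^{k}f(\der z), & V(f)&:=\int|v|\,f(\der z),\\
D_{k}(f)&:=\iint|u|\,\ell^{k}f(\der z)f(\der z_{*}), & N(f)&:=\sup_{y\in\R^{3}}\int\frac{f(\der z)}{|v-y|}.
\end{align*}
\item The positive constants $c,C$, and those implied by $\lesssim$, may change from line to line. Unless stated otherwise they depend only on $\alpha,\beta,\kappa$ and on the exponents in the formula.
\end{itemize}
For $f\in\PP$, the integral $\int|v-v_{*}|f(\der z_{*})$ is at least $|v|$ and at least $V-|v|$, hence at least $V/2$. Together with Jensen's inequality this gives
\begin{align}\label{nulower}
\nu_{f}(v)\geq\max\{V(f),|v|\},\qquad V(f)\geq1/N(f).
\end{align}

\subsubsection*{Outline}

Section \ref{setting} contains the definitions and the main results. In Section \ref{single} we study a single collision. In Section \ref{existence} we construct the invariant region and deduce Haff's law and the existence of a profile. In Section \ref{tails} we show that profiles have a density and study their moments. The Cauchy problem is treated in Appendix \ref{appendix}.

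\section{Setting and main results}\label{setting}

\begin{defi}\label{defsol}
A \emph{solution} of (\ref{boltz}) is a continuous curve $(f_{t})_{t\geq0}$ in $\PP$ such that, for every $T>0$,
\begin{align}\label{class}
\sup_{t\leq T}M_{2}(f_{t})+\int_{0}^{T}\!\!\int|v||z|^{2}f_{t}(\der z)\,\der t<\infty,
\end{align}
and such that, for all $t\geq0$ and all bounded continuous $\varphi$,
\begin{align}\label{weak}
f_{t}(\varphi)+\int_{0}^{t}f_{r}(\nu_{f_{r}}\varphi)\,\der r=f_{0}(\varphi)+\int_{0}^{t}Q^{+}(f_{r})(\varphi)\,\der r.
\end{align}
\end{defi}

Equation (\ref{weak}) is an identity between finite measures. It therefore holds for every Borel function $\varphi\geq0$, and $t\mapsto f_{t}(\varphi)$ is absolutely continuous as long as the right-hand side is finite. An integrating factor gives Duhamel's formula
\begin{align}\label{duhamel}
f_{t}=\ee^{-\int_{0}^{t}\nu_{f_{\rho}}\der\rho}f_{0}+\int_{0}^{t}\ee^{-\int_{r}^{t}\nu_{f_{\rho}}\der\rho}\,Q^{+}(f_{r})\,\der r.
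\end{align}

\begin{prop}\label{wellposed}
For every $f_{0}\in\PP$ there is a unique solution. It is isotropic if $f_{0}$ is. For each $t$, the map $f_{0}\mapsto f_{t}$ is continuous on every subset of $\PP$ on which $M_{2}$ is bounded.
\end{prop}

\begin{defi}\label{defprofile}
A measure $F\in\PP$, $F\neq\delta_{0}$, is a \emph{self-similar profile} if $f_{t}=\big(\frac{1}{1+t}\big)_{\#}F$ is a solution. In particular $\int|v||z|^{2}F(\der z)<\infty$, and $\operatorname{div}_{z}(zF)=Q(F)$ in the sense of distributions.
\end{defi}

\subsection{The cooling state and Haff's law}

\begin{teo}[Existence of the homogeneous cooling state]\label{teoexist}
Assume (\ref{param}). Then there exists an isotropic self-similar profile $F$, and $F\in L^{1}(\R^{6})$.
\end{teo}

\begin{teo}[Haff's law]\label{teohaff}
Assume (\ref{param}). There are constants $c,C>0$, depending only on $\alpha,\beta,\kappa$, with the following property. If $f_{0}\in\PP$ satisfies
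\begin{align}\label{data}
N(f_{0})<\infty\qquad\text{and}\qquad\int\frac{|w|^{2}}{|v|^{2}}\,f_{0}(\der z)<\infty,
\end{align}
then there is $t_{0}$ such that the solution starting from $f_{0}$ satisfies
\begin{align*}
\frac{c}{t^{2}}\leq\Ttr(t)\leq\frac{C}{t^{2}}\qquad\text{and}\qquad\frac{c}{t^{2}}\leq\Trot(t)\leq\frac{C}{t^{2}}\qquad\text{for all }t\geq t_{0}.
\end{align*}
\end{teo}

\begin{rmk}
Condition (\ref{data}) holds for every density bounded by a multiple of $(1+|z|)^{-9}$. It also holds if the particles do not rotate initially and their velocities have a bounded density.
\end{rmk}

We explain informally why these results hold. In the self-similar time $\tau=\log(1+t)$, the rescaled state of a particle grows like $\ee^{\tau}$ between collisions. Its energy grows at rate $2$. The collision frequency turns out to be bounded below, but possibly by a small constant, which need not compensate for this growth. The weight $|z|^{2}|v|^{-s}$, on the other hand, grows only at rate $2-s$. If $s$ is close to $2$, any positive collision frequency damps it. Hence the energy of the slow particles can be controlled, provided that $|v'|^{-s}$ is integrable with respect to the gain term for every $s<2$, and that this integral is small for large spins. Both facts come from the geometry of the two-dimensional surface $n\mapsto v'$.

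\subsection{Tails of the profiles}

\begin{teo}[Algebraic tails]\label{teotails}
Assume (\ref{param}). Let $F$ be any isotropic self-similar profile, and let $\nu_{0}:=\pi V(F)$ be the collision frequency of a particle at rest. Then $F\in L^{1}(\R^{6})$, and for every $k\geq2$
\begin{align*}
\int|w|^{k}F(\der z)<\infty\quad\Longleftrightarrow\quad\int|v|^{k+1}F(\der z)<\infty.
\end{align*}
Both integrals are finite if $k<2+\nu_{0}$, and both are infinite if $k\geq3+\nu_{0}$.
\end{teo}

\begin{rmk}
We expect the critical order to be $3+\nu_{0}$, but we do not prove this. Uniqueness of the profile and convergence towards it are not addressed.
\end{rmk}

\section{Estimates for a single collision}\label{single}

For $U,T\in\R^{3}$ we define $P_{U,T}:\Sp\to\R^{3}$ by
\begin{align*}
P_{U,T}(n):=(U\cdot n)n-n\times T.
\end{align*}
Let $\vartheta:=2b/\kappa\in(0,2)$. Since $\kappa^{-1}n\times J=\frac{\vartheta}{2}(n\times u+S_{\perp})$, both parts of the collision rule are expressed by this map:
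\begin{align}\label{viaP}
J=bu+P_{(a-b)u,\,bS}(n),\qquad w'=w-\tfrac{\vartheta}{2}S+\tfrac{\vartheta}{2}P_{S,u}(n).
\end{align}
For $H(z):=|v|^{2}+\kappa|w|^{2}$, which is twice the kinetic energy, (\ref{rule}) and (\ref{impulse}) give
\begin{align}\label{deltaH}
\Delta H=-\frac{1-\alpha^{2}}{2}(u\cdot n)^{2}-b(1-\beta)\,|u_{\perp}-n\times S|^{2}\leq0.
\end{align}

\subsection{Averages over the collision direction}

The last statement of the next lemma is an inequality of Povzner type; see \cite{BGP} for smooth spheres.

\begin{lem}\label{averages}
There is $\lambda>0$ such that, with $e(z):=|v|^{2}+\lambda|w|^{2}$, the following hold for $u\neq0$.
\begin{enumerate}
\item[(1)] $\langle\Delta e\rangle\leq-c\,\ell^{2}$.
\item[(2)] $\langle\Delta|v|\rangle\geq c\,\ell-4\min\{|v|,|v_{*}|\}$.
\item[(3)] $\langle|v'|^{2}\rangle\geq c\,\ell^{2}$.
\item[(4)] For every $k>2$ there are $\eta,\varrho\in(0,1)$ such that, for $\varphi=e$ and for $\varphi=H^{k/2}$,
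\begin{align*}
\langle\varphi(z')+\varphi(z_{*}')\rangle\leq\varrho\,\varphi(z)\qquad\text{whenever }|z_{*}|\leq\eta|z|.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
We write $u=|u|\omega$ and regard $\omega\in\Sp$ as an independent variable. All averages are then defined and continuous up to $|u|=0$.

(1) We have $\langle n\rangle=\frac23\omega$ and $\langle n\otimes n\rangle=\frac14(I+\omega\otimes\omega)$. Hence
\begin{align*}
\langle S\cdot(n\times u)\rangle=0,\qquad\langle(u\cdot n)^{2}\rangle=\langle|u_{\perp}|^{2}\rangle=\tfrac12|u|^{2},\qquad\langle|S_{\perp}|^{2}\rangle\geq\tfrac12|S|^{2}.
\end{align*}
By (\ref{param}), $d:=\frac{1-\alpha^{2}}{2}+b(1-\beta)$ is positive, and (\ref{deltaH}) gives $\langle\Delta H\rangle\leq-\frac d2|u|^{2}$. A collision preserves $w-w_{*}$ and $S\cdot n$, and it replaces $S_{\perp}$ by $(1-\vartheta)S_{\perp}-\vartheta\,n\times u$. Therefore
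\begin{align*}
\langle\Delta|w|^{2}\rangle=\tfrac12\big\langle|(1-\vartheta)S_{\perp}-\vartheta\,n\times u|^{2}-|S_{\perp}|^{2}\big\rangle\leq-\tfrac14\vartheta(2-\vartheta)|S|^{2}+\tfrac14\vartheta^{2}|u|^{2}.
\end{align*}
Statement (1) follows with $\lambda=\kappa+d\vartheta^{-2}$.

For the other statements we use the following fact:
\begin{align}\label{noline}
\text{if }\ell>0,\text{ the values of }J\text{ on an open hemisphere do not lie on a line.}
\end{align}
Otherwise, by (\ref{viaP}) and analyticity, all values of $P=P_{U,T}$ on $\Sp$ lie on a line, where $U=(a-b)u$ and $T=bS$. Since $P(-n)-P(n)=2n\times T$, this forces $T=0$. The image of $P$ is then the sphere with diameter $[0,U]$, so $U=0$.

(2) By the exchange symmetry we may assume $|v_{*}|\leq|v|$. Since $v'=v_{*}+u-J$,
\begin{align*}
\Delta|v|\geq|u-J|+|J|-|u|-4|v_{*}|.
\end{align*}
The quantity $|u-J|+|J|-|u|$ is non-negative and vanishes only if $J$ lies on the segment $[0,u]$. By (\ref{noline}), its average is positive on the compact set of $(\omega,|u|,S)$ with $\ell=1$. We conclude by homogeneity.

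(3) We have $\langle|v'|^{2}\rangle\geq\langle|J-\langle J\rangle|^{2}\rangle$, and the same argument applies.

(4) By homogeneity and compactness it is enough to prove $\langle\varphi(z')+\varphi(z_{*}')\rangle<\varphi(z)$ when $|z|=1$ and $z_{*}=0$. In this case $\ell\geq1$. For $\varphi=e$ we use (1). For $\varphi=H^{k/2}$, (\ref{deltaH}) gives $\varphi(z')+\varphi(z_{*}')\leq\varphi(z)$. Equality requires $z'=0$ or $z_{*}'=0$, and thus $J\in\{v,0\}$. By (\ref{noline}), this cannot hold on the whole hemisphere.
\end{proof}

\subsection{Non-concentration of the outgoing state}

\begin{lem}\label{smallball}
Let $L:=|U|+|T|>0$, $P:=P_{U,T}$ and $r(n):=\big((U\cdot n)^{2}+(T\cdot n)^{2}\big)^{1/2}$. For all $y\in\R^{3}$ and $\epsilon>0$,
\begin{align*}
m(\epsilon):=\int_{\{|P(n)-y|<\epsilon\}}r(n)\,\der n\leq C\min\Big\{L,\ \frac{\epsilon^{4/3}}{L^{1/3}},\ \epsilon,\ \frac{\epsilon^{2}}{|y-U|}\Big\},
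\end{align*}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
The vector $q:=U-P(n)=U_{\perp}+n\times T$ is orthogonal to $n$. For a tangent vector $\xi\perp n$ we have
\begin{align*}
\der P(n)\xi=(U\cdot\xi)n+(U\cdot n)\xi-\xi\times T=(U\cdot n)\,\xi+(T\cdot n)\,n\times\xi+(q\cdot\xi)\,n.
\end{align*}
The three terms on the right are orthogonal, so $|\der P(n)\xi|^{2}=r^{2}|\xi|^{2}+(q\cdot\xi)^{2}$. The area element of $P$ is therefore
\begin{align}\label{jac}
\mathcal{J}=r\sqrt{r^{2}+|U-P|^{2}}.
\end{align}
We claim that
\begin{align}\label{area}
\int_{\{|P(n)-y|<\epsilon\}}\mathcal{J}\,\der n\leq24\pi\epsilon^{2}.
\end{align}
By the Cauchy--Binet formula, $\mathcal{J}$ is at most the sum of the absolute Jacobians of the three maps $(P_{i},P_{j}):\Sp\to\R^{2}$, $i<j$. The preimages of a regular value of such a map are non-degenerate solutions of three polynomial equations of degree at most two in $\R^{3}$. By B\'ezout's theorem there are at most eight of them. By Sard's theorem and the area formula, each map contributes at most $8\pi\epsilon^{2}$, which proves (\ref{area}).

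The first bound in the lemma follows from $r\leq L$. For the second, let $\rho>0$. On $\{r\geq\rho\}$ we have $r\leq\mathcal{J}/\rho$. The set $\{r<\rho\}$ has area at most $8\pi\rho/L$, because one of $U,T$ has length at least $L/2$. Thus
\begin{align*}
m(\epsilon)\leq\frac{24\pi\epsilon^{2}}{\rho}+\frac{8\pi\rho^{2}}{L},
\end{align*}
and we choose $\rho=\epsilon^{2/3}L^{1/3}$. The first two bounds imply the third, and the third implies the fourth if $\epsilon\geq|y-U|/2$. If $\epsilon<|y-U|/2$, then $|U-P|\geq|y-U|/2$ on the domain of integration. Hence $r\leq2\mathcal{J}/|y-U|$ there by (\ref{jac}), and we use (\ref{area}).
\end{proof}

From now on the exponents $\gamma,s,\sigma$ are related by
\begin{align}\label{exponents}
0<\gamma\leq\tfrac18,\qquad s:=2-4\gamma,\qquad\sigma:=1-5\gamma.
\end{align}

\begin{cor}\label{singular}
There is $C_{0}\geq1$, depending only on $\alpha,\beta,\kappa$, such that for all $z,z_{*}$ and $y\in\R^{3}$
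\begin{align}\label{czero}
\int_{\Sp}(u\cdot n)_{+}\Big(\frac{1}{|v'-y|}+\frac{1}{|w'-y|}\Big)\der n\leq C_{0}.
\end{align}
Moreover, with $\delta:=|(1-a)v+av_{*}|$,
\begin{align}\label{sestimate}
\int_{\Sp}(u\cdot n)_{+}|v'|^{-s}\,\der n\lesssim\ell^{-\gamma}\delta^{-\sigma}.
\end{align}
\end{cor}

\begin{proof}
For both maps in (\ref{viaP}), $L$ is comparable to $\ell$ and $|u\cdot n|\lesssim r$. For $p>0$ we have
\begin{align*}
\int_{\Sp}r\,|P-y|^{-p}\,\der n=p\int_{0}^{\infty}m(\epsilon)\,\epsilon^{-p-1}\der\epsilon.
\end{align*}
For $p=1$ we use the second bound of Lemma \ref{smallball} if $\epsilon<L$ and the first if $\epsilon\geq L$. This gives (\ref{czero}).

For (\ref{sestimate}) we take $U=(a-b)u$, $T=bS$ and $y=v-bu$. Then $|v'|=|P-y|$ and $|y-U|=\delta$. A geometric mean of the last three bounds in Lemma \ref{smallball} yields
\begin{align*}
m(\epsilon)\,\epsilon^{-s-1}\lesssim\ell^{-\gamma}\epsilon^{\gamma-s}\min\{1,\epsilon/\delta\}^{1-3\gamma}.
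\end{align*}
The power of $\epsilon$ on the right is $2\gamma-1$ for $\epsilon<\delta$ and $-1-\sigma$ for $\epsilon>\delta$. The integral of the right-hand side thus converges and equals $C\ell^{-\gamma}\delta^{-\sigma}$.
\end{proof}

\section{Existence of self-similar profiles and Haff's law}\label{existence}

If $f_{t}$ is a solution and $\rho>0$, then $\rho_{\#}f_{\rho t}$ is a solution. By uniqueness, the formula
\begin{align}\label{semigroup}
\mathcal{S}(\tau)f_{0}:=g_{\tau}:=(1+t)_{\#}f_{t},\qquad\tau=\log(1+t),
\end{align}
defines a semigroup on $\PP$. Its fixed points other than $\delta_{0}$ are the self-similar profiles. If $\varphi\geq0$ is homogeneous of degree $k$ and the right-hand side of (\ref{weak}) is finite for all $t$, then
\begin{align}\label{rescaled}
\frac{\der}{\der\tau}g_{\tau}(\varphi)=k\,g_{\tau}(\varphi)+Q(g_{\tau})(\varphi)\qquad\text{for a.e. }\tau.
\end{align}
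We will find an invariant region for $\mathcal{S}$ in terms of $N$, $V$ and the two moments
\begin{align*}
E(g):=\int e(z)\,g(\der z),\qquad Y(g):=\int|z|^{2}|v|^{-s}g(\der z).
\end{align*}
Here $e$ is the function from Lemma \ref{averages}, so $E$ is comparable to $M_{2}$. The moment $Y$ plays the part of $M_{1,-\alpha}$ in \cite[Section 4.2]{CV}. The use of $N$ goes back to Carleman's work on elastic spheres \cite{Carleman}.

\subsection{Moment estimates}

\begin{lem}\label{coercive}
Let $f\in\PP$ and $k\geq1$. Then
\begin{align}
\int|v||z|^{2}f(\der z)&\lesssim D_{2}+VM_{2},\label{coer1}\\
M_{k}&\lesssim ND_{k}\qquad\text{if }N<\infty.\label{coer2}
\end{align}
\end{lem}

\begin{proof}
The set of $z_{*}$ with $|v_{*}|\leq2V$ and $|z_{*}|\leq2M_{2}^{1/2}$ has measure at least $\frac14$. If $|v|\geq4V$ and $|z|\geq4M_{2}^{1/2}$, then $|u|\geq|v|/2$ and $\ell\geq|z|/2$ on this set. Such $z$ contribute at most $32D_{2}$ to (\ref{coer1}). The remaining $z$ contribute at most $20VM_{2}$.

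For (\ref{coer2}), let $z_{1},z_{2},z_{3}$ be independent with law $f$. Jensen's inequality gives
\begin{align*}
\mathbb{E}|v_{1}|^{k}\leq\mathbb{E}|v_{1}-v_{2}|^{k}\leq D_{k}^{\frac{k}{k+1}},\qquad\frac1N\leq\mathbb{E}|v_{1}-v_{2}|\leq D_{k}^{\frac{1}{k+1}}.
\end{align*}
Hence $\mathbb{E}|v_{1}|^{k}\leq ND_{k}$. Let $\Omega$ be the event that $|v_{i}-v_{j}|\geq\frac{1}{6N}$ for all $i<j$. By Markov's inequality, its conditional probability given $z_{1}$ is at least $\frac12$. Since $2w_{1}=(w_{1}+w_{2})+(w_{1}+w_{3})-(w_{2}+w_{3})$,
\begin{equation*}
\mathbb{E}|w_{1}|^{k}\leq2\,\mathbb{E}\big[1_{\Omega}|w_{1}|^{k}\big]\lesssim\mathbb{E}\big[1_{\Omega}|w_{1}+w_{2}|^{k}\big]\leq6ND_{k}.\qedhere
\end{equation*}
\end{proof}

The next lemma shows that collisions produce slow, energetic particles only at a rate of lower order.

\begin{lem}\label{gain}
Assume (\ref{exponents}). Let $k\geq\gamma$ and let $f\in\PP$ satisfy $N(f)\leq N_{0}$. Then, with a constant which also depends on $N_{0}$,
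\begin{align*}
\int|z|^{k}|v|^{-s}\,\der Q^{+}(f)\lesssim M_{1}^{\gamma}\int|z|^{k-\gamma}\big(1+|v|^{-\sigma}\big)f(\der z).
\end{align*}
\end{lem}

\begin{proof}
By (\ref{sestimate}) and $|z'|\lesssim|z|+|z_{*}|$, we have to estimate
\begin{align*}
\iint(|z|+|z_{*}|)^{k}\,\ell^{-\gamma}\delta^{-\sigma}f(\der z)f(\der z_{*}).
\end{align*}
We split the domain into three regions.

If $|z_{*}|\leq|z|/2$, then $\ell\geq|z|/2$. Since $\int\delta^{-\sigma}f(\der z_{*})\leq(N_{0}/a)^{\sigma}$, this region contributes at most $CM_{k-\gamma}$.

If $|z|\leq|z_{*}|/2$, then $\ell\geq|z_{*}|/2$. The integral $\int\delta^{-\sigma}f(\der z)$ is at most $(N_{0}/(1-a))^{\sigma}$ if $\alpha<1$, and equals $|v_{*}|^{-\sigma}$ if $\alpha=1$. This region contributes at most $C\int|z|^{k-\gamma}(1+|v|^{-\sigma})f(\der z)$.

In the remaining region $|z|$ and $|z_{*}|$ are comparable, and we use $\ell\geq|u|$. Since $\gamma+\sigma+4\gamma=1$, H\"older's and Markov's inequalities give
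\begin{align*}
\int_{\{|z_{*}|>|z|/2\}}|u|^{-\gamma}\delta^{-\sigma}f(\der z_{*})\leq N_{0}^{\gamma}\Big(\frac{N_{0}}{a}\Big)^{\sigma}\min\Big\{1,\frac{2M_{1}}{|z|}\Big\}^{4\gamma}\lesssim\frac{M_{1}^{\gamma}}{|z|^{\gamma}}.
\end{align*}
This region contributes at most $CM_{1}^{\gamma}M_{k-\gamma}$. We conclude using $M_{1}\geq V\geq1/N_{0}$.
\end{proof}

\begin{prop}\label{system}
Let $N_{0}\geq C_{0}$ and $\gamma:=\frac{1}{8N_{0}}$. Let $g_{0}\in\PP$ satisfy $N(g_{0})\leq N_{0}$ and $Y(g_{0})<\infty$, and let $g_{\tau}=\mathcal{S}(\tau)g_{0}$. Define $\bar N$ by
\begin{align}\label{eqN}
\bar N'=C_{0}-\big(1+V(g_{\tau})\big)\bar N,\qquad\bar N(0)=N(g_{0}).
\end{align}
Then $N(g_{\tau})\leq\bar N(\tau)\leq N_{0}$ and $V(g_{\tau})\geq1/N_{0}$. Along $g_{\tau}$, the functionals $E,Y,V$ are locally absolutely continuous and satisfy
\begin{align}
E'&\leq2E-c_{1}D_{2},\label{eqE}\\
Y'&\leq-\tfrac12VY+CM_{1}^{\gamma}(E+Y)^{1-\gamma/2},\label{eqY}\\
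V'&\geq cM_{1}-CV^{2}.\label{eqV}
\end{align}
The positive constants $c_{1},c,C$ depend only on $\alpha,\beta,\kappa$ and $N_{0}$.
\end{prop}

\begin{proof}
Let $f_{t}$ be the solution with $f_{0}=g_{0}$. By (\ref{czero}), $N(Q^{+}(f_{t}))\leq C_{0}$, whatever the distribution of the spins. Hence (\ref{duhamel}) and (\ref{nulower}) give $N(f_{t})\leq X(t)$, where
\begin{align}\label{Noriginal}
\frac{\der X}{\der t}=C_{0}-V(f_{t})X,\qquad X(0)=N(f_{0}).
\end{align}
The function $X(t)/(1+t)$, written in the variable $\tau$, solves (\ref{eqN}). Thus $N(g_{\tau})\leq\bar N(\tau)$. We have $\bar N\leq N_{0}$ since $\bar N'\leq C_{0}-\bar N$, and the bound on $V$ follows from (\ref{nulower}).

By (\ref{class}) we may take $\varphi=e$ and $\varphi=|v|$ in (\ref{rescaled}). Then (\ref{eqE}) follows from (\ref{symform}) and Lemma \ref{averages} (1). Since $|u|\min\{|v|,|v_{*}|\}\leq2|v||v_{*}|$, Lemma \ref{averages} (2) gives $V'\geq cD_{1}-CV^{2}$. Together with (\ref{coer2}) this proves (\ref{eqV}).

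We next check that $\varphi=|z|^{2}|v|^{-s}$ is admissible in (\ref{rescaled}). Let $\psi=(1+|z|^{2})|v|^{-1}$. Then $f_{0}(\psi)<\infty$, and $Q^{+}(f_{t})(\psi)\lesssim1+M_{2}(f_{t})$ by (\ref{czero}). So $f_{t}(\psi)$ is locally bounded by (\ref{weak}). Lemma \ref{gain} then shows that $Q^{+}(f_{t})(\varphi)$ is locally bounded, as required.

The function $\varphi$ has degree $4\gamma\leq V/2$, and the loss term is at least $VY$ by (\ref{nulower}). For the gain term we use Lemma \ref{gain} with $k=2$. Since $\sigma/(1-\gamma/2)\leq s$, Jensen's inequality gives
\begin{align*}
\int|z|^{2-\gamma}(1+|v|^{-\sigma})\,g_{\tau}(\der z)\lesssim(E+Y)^{1-\gamma/2},
\end{align*}
and (\ref{eqY}) follows.
\end{proof}

\subsection{The invariant region}

\begin{prop}\label{invariant}
In the setting of Proposition \ref{system}, let $\theta:=(64N_{0}C_{0})^{-1}$. There are $A,K_{0}\geq1$, depending only on $\alpha,\beta,\kappa$ and $N_{0}$, such that for every $K\geq K_{0}$ the function
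\begin{align*}
\Lambda_{K}(\tau):=E+AY+\theta K\bar N+\frac{K^{3/4}}{V}
\end{align*}
has the following property. If $\Lambda_{K}(\tau_{0})\leq K$, then $\Lambda_{K}(\tau)\leq K$ for $\tau\geq\tau_{0}$, and $\Lambda_{K}(\tau)\leq K/2$ for $\tau\geq\tau_{0}+64N_{0}$.
\end{prop}

\begin{proof}
In this proof constants may depend on $N_{0}$, but not on $K$ or $g_{0}$. It is enough to show that
\begin{align}\label{goal}
\Lambda_{K}'\leq-\frac{K}{128N_{0}}\qquad\text{a.e. on }\{K/2\leq\Lambda_{K}\leq2K\}.
\end{align}
If $K_{0}$ is large, the last two terms of $\Lambda_{K}$ add up to at most $K/4$. On the set in (\ref{goal}) we then have
\begin{align}\label{size}
K/4\leq E+AY\leq2K.
\end{align}

\emph{Step 1: dissipation when $V$ is large.} By (\ref{coer2}), $\frac12c_{1}D_{2}\geq2c_{2}E/\bar N$ for some $c_{2}>0$. Since $K\geq E/2$, the inequality between the arithmetic and geometric means gives
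\begin{align}\label{step1}
\tfrac12c_{1}D_{2}+\theta KV\bar N\geq2E\sqrt{c_{2}\theta V}.
\end{align}

\emph{Step 2: choice of $A$.} We claim that, for a suitable $A\geq1$,
\begin{align}\label{step2}
3E\leq\tfrac12c_{1}D_{2}+E\sqrt{c_{2}\theta V}+\tfrac14AVY.
\end{align}
This is clear if $V\geq V_{1}:=9/(c_{2}\theta)$. If $V\leq V_{1}$, we split $E$ according to whether $|v|>R$ or $|v|\leq R$. By (\ref{coer1}),
\begin{align*}
E\leq C_{2}R^{-1}(D_{2}+V_{1}E)+C_{2}R^{s}Y,
\end{align*}
with $C_{2}$ independent of $R$. We fix $R$ such that $C_{2}V_{1}/R\leq\frac12$ and $6C_{2}/R\leq\frac12c_{1}$. Then $3E\leq\frac12c_{1}D_{2}+6C_{2}R^{s}Y$. Since $V\geq1/N_{0}$, (\ref{step2}) holds with $A=1+24C_{2}R^{s}N_{0}$.

\emph{Step 3: conclusion.} We use (\ref{step1}) and (\ref{step2}), and then $V\geq1/N_{0}$ and (\ref{size}). This gives
\begin{align*}
2E-c_{1}D_{2}-\tfrac12AVY-\theta KV\bar N&\leq-E-E\sqrt{c_{2}\theta V}-\tfrac14AVY\\
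&\leq-\Big(\frac{1}{8N_{0}}+c\sqrt V\Big)(E+AY)\leq-\frac{K}{32N_{0}}-cK\sqrt V.
\end{align*}
Let $\mu:=M_{1}/\sqrt K$, which is bounded by a constant because of (\ref{size}). Recall that $\theta KC_{0}=K/(64N_{0})$. From (\ref{eqN})--(\ref{eqV}) we obtain
\begin{align}\label{final}
\frac{\Lambda_{K}'}{K}\leq-\frac{1}{64N_{0}}+CK^{-1/4}+C\mu^{\gamma}-c\sqrt V-c\,\frac{K^{1/4}\mu}{V^{2}}.
\end{align}
We fix $\mu_{0}>0$ such that $C\mu_{0}^{\gamma}\leq\frac{1}{256N_{0}}$. Since $\mu$ is bounded, we can fix $V_{2}$ such that $C\mu^{\gamma}\leq c\sqrt V$ whenever $V\geq V_{2}$. If $\mu\geq\mu_{0}$ and $V\leq V_{2}$, the last term in (\ref{final}) absorbs $C\mu^{\gamma}$, provided that $K_{0}$ is large. In all cases the last three terms add up to at most $\frac{1}{256N_{0}}$. We enlarge $K_{0}$ so that $CK_{0}^{-1/4}\leq\frac{1}{256N_{0}}$, and (\ref{goal}) follows.
\end{proof}

\subsection{Consequences of the invariance}

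\begin{proof}[Proof of Theorem \ref{teohaff}]
We first take $N_{0}=\max\{2C_{0},N(f_{0})\}$. By (\ref{data}), Proposition \ref{system} applies to $g_{0}=f_{0}$. By (\ref{eqN}), there is $\tau_{1}$ with $N(g_{\tau_{1}})\leq2C_{0}$. We restart from $g_{\tau_{1}}$ with $N_{0}=2C_{0}$. This does not increase $s$, so the new moment $Y(g_{\tau_{1}})$ is finite. The constants $A$ and $K_{0}$ now depend only on $\alpha,\beta,\kappa$.

For $K=2^{j}K_{0}$ with $j$ large we have $\Lambda_{K}(\tau_{1})\leq E+AY+K/4\leq K$. Since $\Lambda_{K/2}\leq\Lambda_{K}$, we can apply Proposition \ref{invariant} repeatedly. We obtain $E(g_{\tau})\leq K_{0}$ for $\tau\geq\tau_{1}+64N_{0}j$. As $E(g_{\tau})=(1+t)^{2}E(f_{t})$, this proves both upper bounds.

By (\ref{nulower}) and (\ref{Noriginal}),
\begin{align}\label{Vlower}
\sqrt{3\Ttr(t)}\geq V(f_{t})\geq\frac{1}{N(f_{0})+C_{0}t},
\end{align}
which gives the lower bound for $\Ttr$. Finally, (\ref{duhamel}), (\ref{nulower}) and the estimate for $w'$ in (\ref{czero}) yield, for every $\rho>0$,
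\begin{align*}
f_{t}(\{|w|<\rho\})\leq\exp\Big(-\int_{0}^{t}V(f_{r})\,\der r\Big)+C_{0}t\rho.
\end{align*}
The first term tends to zero by (\ref{Vlower}). For large $t$, at least half of the mass therefore lies in $\{|w|\geq(4C_{0}t)^{-1}\}$. This gives the lower bound for $\Trot$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoexist}. Existence of a profile]
Take $N_{0}=C_{0}$ and $K\geq K_{0}$, and let
\begin{align*}
\mathcal{K}:=\Big\{g\in\PP\text{ isotropic}:\ N(g)\leq N_{0},\ \ E(g)+AY(g)+\theta KN(g)+\frac{K^{3/4}}{V(g)}\leq K\Big\}.
\end{align*}
An isotropic Gaussian with large variance satisfies $N\leq N_{0}$, and it belongs to $\mathcal{K}$ if $K$ is large. We fix such a $K$.

The set $\mathcal{K}$ is convex, since $E,Y,V$ are linear and $N$ and $1/V$ are convex. The bound on $E$ makes $\mathcal{K}$ tight and makes $V$ continuous on its closure. The functionals $E,Y,N$ are lower semicontinuous. Hence $\mathcal{K}$ is compact. By Propositions \ref{system} and \ref{invariant}, $\mathcal{S}(\tau)$ maps $\mathcal{K}$ into itself, and it is continuous there by Proposition \ref{wellposed}.

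By the Schauder--Tychonoff theorem, $\mathcal{S}(2^{-j})$ has a fixed point $F_{j}\in\mathcal{K}$. Let $F\in\mathcal{K}$ be the limit of a subsequence. For a dyadic rational $\tau>0$ we have $\mathcal{S}(\tau)F_{j}=F_{j}$ for large $j$, and thus $\mathcal{S}(\tau)F=F$. By continuity in time this holds for all $\tau$. Since $N(F)<\infty$, we have $F\neq\delta_{0}$. So $F$ is an isotropic self-similar profile. That it has a density is shown in Proposition \ref{density} below.
\end{proof}

\section{Regularity and tails of the profiles}\label{tails}

In this section $F$ is an arbitrary isotropic self-similar profile, and constants may depend on $F$. We write $G:=Q^{+}(F)$ and $\nu:=\nu_{F}$.

We have $V(F)>0$. Otherwise $Q(F)=0$, so $F$ would be invariant under dilations and hence equal to $\delta_{0}$. The function $\nu$ is convex and radial, and therefore
\begin{align}\label{nuzero}
0<\nu_{0}\leq\nu(v)\leq\nu_{0}+\pi|v|.
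\end{align}
Let $p(\tau,v):=\exp\big(-\int_{0}^{\tau}\nu(\ee^{\rho}v)\,\der\rho\big)$. For the solution in Definition \ref{defprofile}, formula (\ref{duhamel}) becomes, for every $\tau_{1}>0$,
\begin{align*}
F(\varphi)=\int\varphi(\ee^{\tau_{1}}z)\,p(\tau_{1},v)\,F(\der z)+\int\!\!\int_{0}^{\tau_{1}}\varphi(\ee^{\tau}z)\,p(\tau,v)\,\der\tau\,G(\der z).
\end{align*}
We let $\tau_{1}\to\infty$ for bounded $\varphi$ and then use monotone convergence. For every Borel function $\varphi\geq0$ we obtain
\begin{align}\label{repr}
F(\varphi)=\int\!\!\int_{0}^{\infty}\varphi(\ee^{\tau}z)\,p(\tau,v)\,\der\tau\,G(\der z).
\end{align}
The measure $G$ is isotropic and satisfies $N(G)\leq C_{0}$ by (\ref{czero}). In particular $G(\{v=0\})=0$, and (\ref{repr}) gives $N(F)\leq C_{0}$.

\subsection{Absolute continuity}

Let $B_{n}x:=a(x\cdot n)n+bx_{\perp}$, which is an invertible linear map. By (\ref{impulse}),
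\begin{align}\label{Jcontact}
J=B_{n}\big(v-n\times w-y_{*}\big),\qquad y_{*}:=v_{*}+n\times w_{*}.
\end{align}
Thus the second particle enters only through the velocity $y_{*}$ of its contact point. For fixed $n$, we call $z$ \emph{adapted} if
\begin{align*}
v\neq0,\qquad v\cdot n=0,\qquad v\cdot(n\times w)\geq0.
\end{align*}
Every $z$ with $v\neq0$ can be rotated to an adapted state. Indeed, we first rotate $v$ into $n^{\perp}$ and then, if necessary, rotate by the angle $\pi$ about $v$. In particular, the support of $G$ contains an adapted state.

\begin{lem}\label{contact}
Fix $n\in\Sp$. The law of $v+n\times w$ under $F$ has a density on $\R^{3}$. Let $O$ be the open set of points near which this density is bounded below by a positive constant. Then $O$ contains all $y\perp n$ with $|y|$ sufficiently large.
\end{lem}

\begin{proof}
By (\ref{repr}) and isotropy, this law is the superposition, with respect to $G(\der z)$, of the images of $p(\tau,v)\,\der\tau\,\der R$ under the maps
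\begin{align*}
\Psi_{z}:(0,\infty)\times SO(3)\to\R^{3},\qquad\Psi_{z}(\tau,R)=\ee^{\tau}(Rv+n\times Rw).
\end{align*}
Here $\der R$ is the Haar measure.

Suppose that $(Rv,Rw)$ is adapted. Then $y=\Psi_{z}(\tau,R)$ is orthogonal to $n$, and $y\neq0$ since $y\cdot Rv>0$. Varying $\tau$ moves $y$ in the direction $y$. Rotating about $n$ moves it in the direction $n\times y$. Rotating about $n\times Rv$ changes $y\cdot n=\ee^{\tau}Rv\cdot n$ at a non-zero rate. Hence $\Psi_{z}$ is a submersion at $(\tau,R)$.

For $v\neq0$, the analytic map $\Psi_{z}$ on a connected manifold is thus a submersion at some point, and therefore almost everywhere. It maps absolutely continuous measures to absolutely continuous measures, which proves the first claim.

Let $z_{0}$ be an adapted state in the support of $G$. Every $y\perp n$ with $|y|>|v_{0}+n\times w_{0}|$ equals $\Psi_{z_{0}}(\tau,R)$ for some $\tau>0$ and some rotation $R$ about $n$, and $\Psi_{z_{0}}$ is a submersion there. We apply the implicit function theorem with $z$ as a parameter. For all $z$ in a neighbourhood of $z_{0}$, the image of $p\,\der\tau\,\der R$ under $\Psi_{z}$ dominates a fixed multiple of the Lebesgue measure on a fixed ball around $y$. This neighbourhood has positive $G$-measure, so $y\in O$.
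\end{proof}

\begin{prop}\label{density}
The measure $F$ is absolutely continuous on $\R^{6}$.
\end{prop}

\begin{proof}
Let $\Pi(z,\cdot)$ be the law of $\ee^{\tau}\big(z-(j,\kappa^{-1}n\times j)\big)$, where $\tau$ is exponential, $n$ is uniform on $\Sp$, $j$ is a standard Gaussian vector in $\R^{3}$, and the three are independent. By (\ref{Jcontact}) and Lemma \ref{contact}, for fixed $z$ and $n$ the impulse $J$ has a density when $z_{*}$ has law $F$. By (\ref{repr}) and (\ref{rule}), every null set of the measure $F\Pi$ is therefore a null set of $F$. Iterating, we obtain $F\ll F\Pi^{3}$.

Conditionally on the three times and the three directions $n_{1},n_{2},n_{3}$, the measure $\Pi^{3}(z,\cdot)$ is a non-degenerate Gaussian on a translate of
\begin{align*}
W_{1}+W_{2}+W_{3},\qquad W_{i}:=\{(j,\kappa^{-1}n_{i}\times j):j\in\R^{3}\}.
\end{align*}
Almost surely the $n_{i}$ are distinct, and hence not collinear. The sum contains $\{0\}\times(n_{2}-n_{1})^{\perp}$ and $\{0\}\times(n_{3}-n_{1})^{\perp}$, so it contains $\{0\}\times\R^{3}$. It therefore equals $\R^{6}$, and $F\Pi^{3}$ is absolutely continuous.
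\end{proof}

This completes the proof of Theorem \ref{teoexist}.

\subsection{Finite and infinite moments}

\begin{lem}\label{equiv}
For $k\geq2$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\int_{\{|v|\leq R\}}|w|^{k}F(\der z)<\infty$ for every $R>0$.
\item[(b)] $\int(1+|v|)|z|^{k}F(\der z)<\infty$.
\item[(c)] $\int|v|^{k+1}F(\der z)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (b) implies (c). Assume (c). Since $\int_{0}^{\infty}\nu(\ee^{\tau}v)p(\tau,v)\,\der\tau=1$, formula (\ref{repr}) gives $G(|v|^{k})\leq F(\nu|v|^{k})<\infty$. By Lemma \ref{averages} (3) and Jensen's inequality, $D_{k}(F)\lesssim G(|v|^{k})$. Hence $M_{k}(F)<\infty$ by (\ref{coer2}), and (a) holds.

It remains to show that (a) implies (b). Statement (b) holds for exponents in $[0,2]$ by Definition \ref{defprofile}. Let $k>2$ and assume (a). By induction over the intervals $(2^{i},2^{i+1}]$, we may assume that (b) holds with $k/2$ in place of $k$.

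Let $\varphi_{j}:=\min\{H^{k/2},je\}$ for $j\in\mathbb{N}$, so that $F(\nu\varphi_{j})<\infty$. The inequality in Lemma \ref{averages} (4) holds for $H^{k/2}$ and for $je$, and therefore for their minimum. We use it where $|z_{*}|\leq\eta|z|$ and, by symmetry, where $|z|\leq\eta|z_{*}|$. Elsewhere $\varphi_{j}(z')+\varphi_{j}(z_{*}')\lesssim|z|^{k/2}|z_{*}|^{k/2}$. Thus
\begin{align}\label{povz}
G(\varphi_{j})\leq\varrho\,F(\nu\varphi_{j})+C\Big(\int(1+|v|)|z|^{k/2}F(\der z)\Big)^{2},
\end{align}
with $C$ independent of $j$. Moreover, $\frac{\der}{\der\tau}\varphi_{j}(\ee^{\tau}z)\leq k\varphi_{j}(\ee^{\tau}z)$ and $\partial_{\tau}p=-\nu(\ee^{\tau}v)p$. An integration by parts in (\ref{repr}) gives
\begin{align*}
F(\nu\varphi_{j})\leq G(\varphi_{j})+kF(\varphi_{j}).
\end{align*}
Let $R:=2k/(1-\varrho)$. By (\ref{nulower}), $k\leq\frac{1-\varrho}{2}\nu$ on $\{|v|>R\}$. Together with (\ref{povz}) this yields
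\begin{align*}
\frac{1-\varrho}{2}F(\nu\varphi_{j})\leq k\int_{\{|v|\leq R\}}H^{k/2}F(\der z)+C.
\end{align*}
The right-hand side is finite by (a) and does not depend on $j$. We let $j\to\infty$ and use $1+|v|\lesssim\nu$ to obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teotails}. Finite moments]
The existence of a density and the stated equivalence follow from Proposition \ref{density} and Lemma \ref{equiv}. Fix $\gamma$ as in (\ref{exponents}). We show by induction that
\begin{align}\label{induction}
\int|z|^{k}(1+|v|^{-\sigma})F(\der z)<\infty
\end{align}
for all $k\in\{0,\gamma,2\gamma,\ldots\}$ with $k<s+\nu_{0}$. For $k=0$ this follows from $N(F)<\infty$. Suppose that (\ref{induction}) holds for $k-\gamma$. By (\ref{repr}), (\ref{nuzero}) and Lemma \ref{gain},
\begin{align*}
F\big(|z|^{k}|v|^{-s}\big)\leq\frac{G\big(|z|^{k}|v|^{-s}\big)}{s+\nu_{0}-k}<\infty.
\end{align*}
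If $k>2$, this implies statement (a) of Lemma \ref{equiv}, so $M_{k}(F)<\infty$. If $k\leq2$, then $M_{k}(F)<\infty$ because $F\in\PP$. Since $|v|^{-\sigma}\leq1+|v|^{-s}$, (\ref{induction}) follows. As $\gamma$ can be taken arbitrarily small, $M_{k}(F)<\infty$ for every $0\leq k<2+\nu_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teotails}. Infinite moments]
It is enough to consider $k=3+\nu_{0}$. By (\ref{nuzero}), $p(\tau,v)\geq\exp(-\nu_{0}\tau-\pi|v|\ee^{\tau})$. For $0<|v|\leq1$ we get
\begin{align*}
\int_{0}^{\infty}\ee^{k\tau}p(\tau,v)\,\der\tau\geq|v|^{-3}\int_{1}^{\infty}x^{2}\ee^{-\pi x}\der x.
\end{align*}
Hence (\ref{repr}) gives
\begin{align}\label{diverge}
\int|w|^{k}F(\der z)\geq c\int_{\Sp}\int\bigg(\int_{\{|v'|\leq1\}}(u\cdot n)_{+}\frac{|w'|^{k}}{|v'|^{3}}\,F(\der z_{*})\bigg)F(\der z)\,\der n.
\end{align}
Fix $n$. By (\ref{Jcontact}), $v'=B_{n}(y_{*}-\zeta(z))$, where
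\begin{align*}
\zeta(z):=v-n\times w-B_{n}^{-1}v.
\end{align*}
We also have $a\,u\cdot n=(v-v')\cdot n$ and $|w'|\geq|w'\cdot n|=|w\cdot n|$. The function $|x|^{-3}$ is not integrable near $0$ in $\R^{3}$. By Lemma \ref{contact}, the inner integral in (\ref{diverge}) is therefore infinite whenever
\begin{align}\label{goodset}
v\cdot n>0,\qquad\zeta(z)\in O,\qquad w\cdot n\neq0.
\end{align}

It remains to show that these $z$ form a set of positive $F$-measure. The last condition holds $F$-almost everywhere by Proposition \ref{density}. The first two define an open set, so it is enough to find one point of the support of $F$ in it.

Let $z_{0}$ be an adapted state in the support of $G$. By (\ref{repr}), all rotations of $\ee^{\tau}z_{0}$, $\tau>0$, belong to the support of $F$. The vector
\begin{align*}
\zeta(z_{0})=-(b^{-1}-1)v_{0}-n\times w_{0}
\end{align*}
is orthogonal to $n$, and it is non-zero since $\zeta(z_{0})\cdot v_{0}<0$. By Lemma \ref{contact}, $\zeta(\ee^{\tau}z_{0})\in O$ for large $\tau$. A small rotation of $\ee^{\tau}z_{0}$ makes $v\cdot n$ positive and keeps $\zeta$ in $O$. Thus (\ref{goodset}) holds on a set of positive measure for every $n$, and the right-hand side of (\ref{diverge}) is infinite.
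\end{proof}

\appendix
\section{Well-posedness of the time-dependent problem}\label{appendix}

The argument is standard. As in \cite{MMR}, the dissipation provides the additional moment needed for uniqueness. The weighted estimate goes back to \cite{DiBlasio}, and we use an integrating factor for measures as in \cite{Norris}. Only (\ref{deltaH}), Lemma \ref{averages} (1) and (\ref{coer1}) are needed from the previous sections.

\begin{proof}[Proof of Proposition \ref{wellposed}]
\emph{Existence.} For $j\in\mathbb{N}$, let $Q_{j}$ be the operator obtained by replacing the rate $(u\cdot n)_{+}$ with $\min\{|u|,j\}(n\cdot u/|u|)_{+}$. For probability measures, the truncated equation reads
\begin{align*}
\partial_{t}f+\pi jf=Q_{j}(f)+\pi j\,f(1)\,f.
\end{align*}
The right-hand side comes from a positive bilinear map which is bounded for the total variation norm with weight $1+|z|^{2}$. Picard iteration gives a solution $f^{j}_{t}\in\PP$. It is global because, by Lemma \ref{averages} (1),
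\begin{align}\label{energy}
E(f^{j}_{t})+c\int_{0}^{t}\!\!\iint\min\{|u|,j\}\,\ell^{2}f^{j}_{r}(\der z)f^{j}_{r}(\der z_{*})\,\der r\leq E(f_{0}).
\end{align}
The measures $f^{j}_{t}$ are thus tight, and they are Lipschitz in $t$ for the total variation norm, uniformly in $j$. A subsequence converges narrowly, for every $t$, to a continuous curve $f_{t}$ in $\PP$.

For bounded continuous $\varphi$, the integrands in the weak formulation are continuous in $(z,z_{*})$, converge locally uniformly, and are bounded by $C(|v|+|v_{*}|)$. The bound on the second moments allows us to pass to the limit and obtain (\ref{weak}). Fatou's lemma in (\ref{energy}) gives
\begin{align}\label{energy2}
E(f_{t})+c\int_{0}^{t}D_{2}(f_{r})\,\der r\leq E(f_{0}),
\end{align}
and (\ref{class}) follows from (\ref{coer1}).

\emph{Uniqueness.} Let $f$ and $\tilde f$ be solutions with the same initial datum. Put $h:=f-\tilde f$ and $\Sigma:=\frac12(f+\tilde f)$. Then $\partial_{t}h+\nu_{\Sigma}h=\Gamma$, where
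\begin{align*}
\Gamma(\varphi):=\iint\!\!\int_{\Sp}(u\cdot n)_{+}\big[\varphi(z')+\varphi(z_{*}')-\varphi(z_{*})\big]\der n\,h(\der z)\Sigma(\der z_{*}).
\end{align*}
By Duhamel's formula, $|h|$ is bounded by the solution $\bar h$ of $\partial_{t}\bar h+\nu_{\Sigma}\bar h=|\Gamma|$ with $\bar h_{0}=0$. Hence, as measures,
\begin{align*}
|h_{t}|+\int_{0}^{t}\nu_{\Sigma_{r}}|h_{r}|\,\der r\leq\int_{0}^{t}|\Gamma_{r}|\,\der r.
\end{align*}
We test with $\psi:=1+H$. Since $\Delta\psi\leq0$,
\begin{align*}
|\Gamma|(\psi)\leq\pi\iint|u|\big[\psi(z)+2\psi(z_{*})\big]|h|(\der z)\Sigma(\der z_{*})\leq|h|(\nu_{\Sigma}\psi)+C\,|h|(\psi)\,\Sigma\big((1+|v|)\psi\big).
\end{align*}
All terms are integrable in time by (\ref{class}), so the terms containing $\nu_{\Sigma}$ cancel. Gr\"onwall's lemma gives $h=0$. Uniqueness and the $O(3)$ symmetry of the collision rule imply that isotropy is preserved.

\emph{Continuity.} Consider initial data which converge narrowly to $f_{0}$ and have bounded second moments. By uniqueness, the corresponding solutions satisfy (\ref{energy2}). By the compactness argument above, every subsequence has a further subsequence which converges, for every $t$, to a solution with datum $f_{0}$. This solution is unique, so the whole sequence converges.
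\end{proof}

\end{document}
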